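\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Fully nonlinear Yamabe problem with arbitrary boundary]{The fully nonlinear Yamabe problem on manifolds with arbitrary boundary}
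\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and compactness theorems for the fully nonlinear Yamabe problem with constant boundary mean curvature, for a general class of concave curvature functions. In dimensions $3\le n\le 8$, no condition is imposed on the Weyl tensor or on the umbilic set of the boundary. In higher dimensions the theorems hold for generic admissible metrics.
\end{abstract}
\maketitle

\section{Introduction}

The fully nonlinear Yamabe problem asks for a conformal metric on which a given function of the Schouten tensor is constant. On closed manifolds it has been solved in many cases; see \cite{CGY,GW,GV,LL05,STW} and the recent works \cite{CGW,DLWY,LN26}. This paper concerns manifolds with boundary.

Let $(M^n,g)$, $n\ge3$, be a smooth compact connected Riemannian manifold with nonempty boundary. Write $\lambda(A_g)$ for the eigenvalues of the Schouten tensor
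\[
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big),
\]
and $h_g$ for the mean curvature of $\p M$, normalized to be $1$ for the unit ball. Let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}\subset\R^n$ and $\be=(1,\dots,1)$. We assume throughout that
\begin{equation}\label{f1}
\begin{cases}
\Gamma\text{ is an open convex symmetric cone with }\Gamma_n\subset\Gamma\subset\Gamma_1,\\
f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and homogeneous of degree }1,\\
\p_{\lambda_i}f>0\text{ in }\Gamma,\quad f=0\text{ on }\p\Gamma,
\end{cases}
\end{equation}
\begin{equation}\label{f2}
D^2f(\be)\text{ is negative definite on }\be^\perp .
\end{equation}

\begin{question}\label{Q}
Suppose that $\lambda(A_g)\in\Gamma$ on $M$ and $h_g\ge0$ on $\p M$. Given $c\in\R$, is there a metric $\tilde g=e^{2v}g$ such that
\begin{equation}\label{main}
f(\lambda(A_{\tilde g}))=1,\ \ \lambda(A_{\tilde g})\in\Gamma\quad\text{in }M,\qquad h_{\tilde g}=c\quad\text{on }\p M\,?
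\end{equation}
\end{question}

This problem was proposed by Li and Li \cite{LL06}. Chu, Li and Li \cite{CLL2} formulated it for more general cones and proved the associated optimal Liouville theorem in the half space. For nonlinear $f$, the existence theorems known to us restrict the shape of the boundary. In \cite{Chen,HS,JLL,LN14} the boundary is umbilic. Chen and Wei \cite{CW} treat $\sigma_2$ in dimensions three and four when the boundary has no umbilic point. The main obstacle in general is a $C^0$ estimate, since solutions might blow up at or near an umbilic point of a non-umbilic boundary.

\subsection{Main results}
We make the following assumption:
\begin{equation}\label{dim}
\begin{cases}
\text{either }3\le n\le8,\\
\text{or }n\ge9,\text{ the Weyl tensor of $g$ has no zero, and $\p M$ has no umbilic point.}
\end{cases}
\end{equation}
For $n\ge 9$ it holds on an open dense set of metrics, by transversality. We call $f$ \emph{uniformly elliptic} if $\p_{\lambda_i}f\ge\theta\sum_j\p_{\lambda_j}f$ in $\Gamma$ for all $i$ and some $\theta>0$.

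\begin{theorem}\label{T1}
Assume \eqref{f1}, \eqref{f2}, \eqref{dim}, $\lambda(A_g)\in\Gamma$ and $h_g\ge0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is uniformly elliptic and $c\in\R$;
\item[(b)] $(f,\Gamma)=(\sigma_2^{1/2},\Gamma_2)$ and $c\ge0$.
\end{enumerate}
Then \eqref{main} has a solution $v\in C^\infty(M)$. The set of solutions is compact in $C^\infty(M)$ unless $(M,g)$ is conformally diffeomorphic to the hemisphere.
\end{theorem}

For all remaining $f$ we have the following.

\begin{theorem}\label{T2}
Assume \eqref{f1}, \eqref{f2}, \eqref{dim}, $\lambda(A_g)\in\Gamma$ and $h_g\ge0$, and suppose that
\begin{enumerate}
\item[(c)] $c>0$.
\end{enumerate}
Then there is $v\in C^{0,1}(M)\cap C^\infty(M\setminus\p M)$ which solves the equation in \eqref{main} classically in the interior, and the boundary condition in the viscosity sense. The smooth solutions of \eqref{main} are bounded in $C^1(M)$ unless $(M,g)$ is conformally diffeomorphic to the hemisphere.
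\end{theorem}

The viscosity sense is the usual one \cite[\S7]{CIL}. If a smooth function $\vartheta$ touches $v$ from below at a boundary point, then at that point $e^{2\vartheta}g$ has $h\ge c$, or has $\lambda(A)\in\Gamma$ and $f\ge1$. If it touches from above, then $h\le c$, or $\lambda(A)\notin\Gamma$, or $f\le1$.

\begin{remark}
For $f=\sigma_1$, which is excluded by \eqref{f2}, Gong, Kim, Musso and Wei \cite{GKMW1,GKMW2} proved that compactness for every real $c$ holds exactly when $n\le8$. Theorem \ref{T1}(a) reaches the same range. We do not know the optimal range for a given nonlinear $f$. In (b), boundary $C^2$ estimates fail for $c<0$; see \cite{CW,LN12}. We do not treat $c\le0$ in Theorem \ref{T2}, nor the cones $\Gamma\not\subset\Gamma_1$ allowed in \cite{CLL2}.
\end{remark}

\subsection{Examples}
In these examples $3\le n\le 8$.

\begin{example}
Since $\lambda(Ric)=(n-2)\lambda(A)+\sigma_1(\lambda(A))\be$, case (a) includes $\sigma_k^{1/k}(\lambda(Ric))$ for all $2\le k\le n$. In particular, if $Ric_g>0$ and $h_g\ge0$, then for every $c\in\R$ there is a smooth conformal metric with $Ric>0$, $\det Ric=1$ and $h=c$.
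\end{example}

\begin{example}
Theorem \ref{T2} applies to $((\sigma_k/\sigma_l)^{1/(k-l)},\Gamma_k)$ for $2\le k\le n$ and $0\le l<k$.
\end{example}

\begin{example}
On a smooth bounded domain in $\R^n$ with positive mean curvature, the metric $e^{-2s|x|^2}|dx|^2$ has $A>0$ and $h>0$ for small $s>0$. So both theorems apply to every such domain.
\end{example}

\subsection{The method}
Concavity makes a solution of \eqref{main} a supersolution of the Yamabe equation, with a defect that controls the trace-free Schouten tensor. We test the traced equation against the Jacobi field that dilates the highest bubble. On closed manifolds this device is used for $\sigma_k$ by Chen, Gao and Wu \cite{CGW}. The balance between local terms and mass goes back to Schoen; see \cite{KMS}.

Three further points make the method work with a boundary. First, if $\tilde g=\phi^{-2}g$, the boundary condition is linear in $\phi$, and all nonlinear terms of the traced equation have one sign. This gives an identity on all of $M$, for either sign of $c$, and no other blow-up point has to be examined. Second, the defect on the neck of the bubble controls the jets of the second fundamental form and of the Weyl tensor (Lemma \ref{neck}). Third, the term that escapes this control has the favorable sign for every $f$ and $c$ (Lemma \ref{pos}).

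\subsection{Notations and quoted results}
A subscript $n$ denotes the derivative along the inner unit normal. The outer unit normal is $\nu$, and $L=\nabla\nu$ is the second fundamental form. We write $W$ for the Weyl tensor, $J=\tr A$, and $\mathring T$ for the trace-free part of $T$. For $\tilde g=\phi^{-2}g$,
\begin{equation}\label{conf}
A_{\tilde g}=A_g+\phi^{-1}\nabla^2\phi-\tfrac12\phi^{-2}|\nabla\phi|^2g,\qquad h_{\tilde g}=\phi_n+h_g\phi .
\end{equation}
After a small conformal change we may assume $h_g>0$. After scaling $f$ and $c$ we may assume $f(\be)=2$, so that the unit sphere has $f=1$. For $0\le\tau\le1$ put
\[
f_\tau(\lambda)=\frac{f(\lambda+\tau\sigma_1(\lambda)\be)}{1+n\tau}\quad\text{on}\quad\Gamma_\tau=\{\lambda:\lambda+\tau\sigma_1(\lambda)\be\in\Gamma\}\supset\Gamma .
\]
These pairs satisfy \eqref{f1} and \eqref{f2}, and are uniformly elliptic for $\tau>0$. In cases (a) and (b) we always take $\tau=0$. In case (c) all constants are independent of $\tau\in[0,1]$. For some $c_0>0$,
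\begin{equation}\label{defect}
\sigma_1(\lambda)-\tfrac n2f_\tau(\lambda)\ge c_0|\mathring\lambda|^2/\sigma_1(\lambda)\quad\text{in }\Gamma_\tau .
\end{equation}
Indeed, on the slice $\sigma_1=1$ the left side is convex and has a nondegenerate zero minimum at $\be/n$. So it is at least $c_0\min(|\mathring\lambda|^2,|\mathring\lambda|)$. It is also at most $1$, so the slice is bounded.

\begin{thmA}
{\rm (i) \cite{LL05,LL06,CLL2}} If $\phi^{-2}|dx|^2$ is a smooth solution of \eqref{main} on $\R^n$ or on $\overline{\R^n_+}$, then $\phi=(\ep^2+|x-\bar x|^2)/(2\ep)$ for some $\ep>0$ and $\bar x\in\R^n$. In the half space, $\bar x_n=-c\ep$.

{\rm (ii) \cite{Li09,CLL1}} A continuous viscosity solution of $\lambda(\nabla^2w+dw\otimes dw-\frac12|\nabla w|^2I)\in\p\Gamma$ in $\R^n$ is constant.
\end{thmA}

\begin{thmB}
Let $(N^n,\gamma)$, $3\le n\le8$, be complete, connected and scalar flat, with minimal boundary and one end. Suppose the end has coordinates $y$, outside a ball in $\R^n$ or $\overline{\R^n_+}$, in which $\gamma=|dy|^2+O(|y|^{-s})$ for some $s>\frac{n-2}2$, with the corresponding decay of derivatives. In the half-space case suppose that $\p_{y_n}$ is normal to the boundary. Then
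\[
\lim_{R\to\infty}\int_{|y|=R}(\p_j\gamma_{ij}-\p_i\gamma_{jj})\frac{y_i}{|y|}
\]
exists and is nonnegative. It is zero only if $(N,\gamma)$ is $\R^n$ or $\overline{\R^n_+}$.
\end{thmB}

This is the positive mass theorem with boundary. See \cite{ABdL} for $n\le7$, and \cite[\S\S1--2]{GKMW2} for the statement in all dimensions.

\subsection{Organization of the paper}
In \S\ref{S2} we deduce the theorems from three a priori estimates. The derivative estimates are proved in \S\ref{S3}, and the $C^0$ estimate in \S\ref{S4}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S2}

The main ingredient is the following estimate.

\begin{proposition}\label{C0}
Under the assumptions of Theorem \ref{T1} or \ref{T2}, suppose that $(M,g)$ is not conformally diffeomorphic to the hemisphere. For each $\kappa_0$ there is $C$ such that every smooth solution $\tilde g=\phi^{-2}g$ of
\[
f_\tau(\lambda(A_{\tilde g}))=1+\kappa\phi^2\ \text{ in }M,\qquad h_{\tilde g}=c\ \text{ on }\p M,
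\]
with $0\le\kappa\le\kappa_0$, satisfies $\phi\ge1/C$.
\end{proposition}

Let $S[w]=\nabla^2w+dw\otimes dw-\frac12|\nabla w|^2g+A_g$, the Schouten tensor of $e^{-2w}g$, and let $F(S)=f_\tau(\lambda(S))$. Solutions are always understood to have $\lambda(S[w])\in\Gamma_\tau$.

\begin{proposition}\label{C1}
Let $s\ge0$, $b_1\ge 0$, and let $w$ be a smooth solution of
\[
F(S[w])=s^2e^{-2w}+b_1(x)\ \text{ in }M,\qquad w_n=cse^{-w}+b_2(x)\ \text{ on }\p M.
\]
Then $|\nabla w|\le C(1+s\max e^{-w})$, where $C$ depends only on $(M,g)$, $f$, $c$ and $C^2$ bounds for $b_1,b_2$.
\end{proposition}

\begin{proposition}\label{C2}
Let $B_3^+$ be a half ball in Fermi coordinates, with flat face $\p'B_3^+$. Let $w$ be a smooth solution of
\[
F(S[w])=\psi(x,w)\ \text{ in }B_3^+,\qquad w_n=\beta(x',w)\ \text{ on }\p'B_3^+ .
\]
Suppose that $|w|$, $|\nabla w|$, $1/\psi$ and the $C^5$ norms of $g,g^{-1},\psi,\beta$ are at most $\Lambda$. Put $L^\flat=L+\beta g$ on $\p'B_3^+$. In case (b) assume $\tr L^\flat\ge0$. In case (c) assume $L^\flat\ge g/\Lambda$ and $|\nabla^2x_n|\le\eta$, where $\eta=\eta(n,\Lambda)>0$ is small. Then $|\nabla^2w|\le C(\Lambda,f)$ in $B_1^+$. The same bound holds on interior balls, with no case distinction.
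\end{proposition}

Once $\nabla^2w$ is bounded, $\lambda(S[w])$ stays in a compact subset of the cone. The Evans--Krylov theorem, its oblique version \cite{LT}, and Schauder theory then give estimates of all orders.

\begin{proof}[Proof of Theorem \ref{T1}]
On the hemisphere a round cap is a solution, so we exclude that case. For unknowns $(w,\kappa)$ with $\int_Mw=0$, consider
\begin{equation}\label{path}
F(S[w])=s^2e^{-2w}+\kappa\big[(1-t)F(A_g)+t\big],\qquad w_n+th_g=cse^{-w}.
\end{equation}
The parameter $(t,s)$ runs through $[0,1]\times\{0\}$ and then through $\{1\}\times[0,\infty)$. A solution with $\kappa=0$ has $s>0$, and then $s^2e^{-2w}g$ solves \eqref{main}. Every solution of \eqref{main} arises in this way.

\textbf{Step 1:} The set of solutions $(w,\kappa,t,s)$ with $\kappa\ge0$ is compact.

Let $\varphi=e^w$. By \eqref{defect},
\[
\Delta\varphi+J_g\varphi-\tfrac n2|\nabla\varphi|^2/\varphi\ge\tfrac n2(s^2/\varphi+c_1\kappa\varphi)
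\]
for some $c_1>0$. Integrate, using $\int\Delta\varphi=\int_{\p M}(th_g\varphi-cs)$ and $\int_{\p M}\varphi\le C\int(\varphi+|\nabla\varphi|)$. This gives $c_1\kappa\int\varphi+s^2\int\varphi^{-1}\le C\int\varphi+Cs$. Since $\int\varphi\int\varphi^{-1}\ge\mathrm{Vol}(M)^2$, we get $\kappa\le C$.

For $s>0$, Proposition \ref{C0} applied to $\phi=e^w/s$ gives $se^{-w}\le C$. By Proposition \ref{C1}, $|\nabla w|\le C$ along the whole path. Hence $|w|\le C$ and $s\le C$.

Consider a minimum point of $w$. If $\nabla w=0$ there, then $\nabla^2w\ge0$ and $F(S[w])\ge F(A_g)$. Otherwise it is a boundary point with $w_n>0$, which forces $t=1$ and $cse^{-w}>h_g$. In both cases $s+\kappa\ge1/C$, so the right side of \eqref{path} has a positive lower bound. In case (b), $\tr L^\flat=(n-1)((1-t)h_g+cse^{-w})\ge0$. Proposition \ref{C2} now gives bounds of all orders. This proves Step 1, and with it the compactness statement.

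\textbf{Step 2:} There is a solution with $\kappa=0$.

View \eqref{path} as the zero set of a family of maps
\[
\Big\{(w,\kappa)\in C^{2,\alpha}(M)\times\R:\ \textstyle\int w=0,\ \lambda(S[w])\in\Gamma,\ \kappa>0\Big\}\longrightarrow C^\alpha(M)\times C^{1,\alpha}(\p M).
\]
They are smooth Fredholm maps of index zero. If no solution has $\kappa=0$, their total zero set is compact by Step 1. The mod $2$ degree \cite{Smale} is then constant along the path, and it is zero for large $s$.

At $(t,s)=(0,0)$, evaluating at the extrema of $w$ gives $\kappa=1$. The strong maximum principle and the Hopf lemma then give $w=0$. The same argument shows that the linearization at $(0,1)$ is injective. So the degree is $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Again exclude the hemisphere. For $\tau>0$, Theorem \ref{T1}(a) gives a smooth solution $v_\tau$ for $f_\tau$. The bounds on $w$, $\nabla w$, $s$ and $1/s$ in Step 1 with $\kappa=0$ do not use Proposition \ref{C2}, and in case (c) they are uniform in $\tau\in[0,1]$. So all smooth solutions, for all $\tau$, are bounded in $C^1(M)$. They are also locally bounded in every $C^k$ in the interior. A subsequence of $v_\tau$ therefore converges as $\tau\to0$, uniformly on $M$ and smoothly in the interior. The viscosity boundary condition is preserved under such limits.
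\end{proof}

\section{Proof of Propositions \ref{C1} and \ref{C2}}\label{S3}

Let $F^{ij}=\p F/\p S_{ij}$ and $\cT=F^{ij}g_{ij}$. By concavity and homogeneity, $\cT\ge2$ and $F^{ij}S_{ij}=F(S)$. The linearized operator is
\[
\cL u=F^{ij}\big(u_{ij}+2w_iu_j-\la\nabla w,\nabla u\ra g_{ij}\big).
\]
When $\nabla w$ and $F(S[w])$ are bounded, $\cL w=O(\cT)$. Near the boundary we write $w_n=\la\nabla w,\nabla x_n\ra$.

\begin{proof}[Proof of Proposition \ref{C1}]
We use the blow-up method of \cite{Li09,Wang}. Suppose that $N=\max|\nabla w|=|\nabla w(x_*)|$ satisfies $N/(1+s\max e^{-w})\to\infty$ along a sequence. Multiply $g$ by $N^2$ and subtract $w(x_*)$ from $w$. Now $|\nabla w|\le1=|\nabla w(x_*)|$, and the manifolds converge to $\R^n$ or $\overline{\R^n_+}$. The equations read $F(S[w])=\psi\ge0$ and $w_n=\beta$, where $\psi,\beta$ and their first two derivatives in $(x,w)$ tend to zero. We treat the half space; for $\R^n$, omit the terms involving $\beta$ and $x_n$.

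Along a subsequence, $\tau\to\tau_\infty$ and $w\to w_\infty$ locally uniformly. For fixed $\sigma>0$, the function $w(x',|x_n|)+\sigma|x_n|$ eventually has a convex corner along $x_n=0$. So it cannot be touched there from above by a smooth function. Likewise $w(x',|x_n|)-\sigma|x_n|$ cannot be touched there from below. Hence the even extension of $w_\infty$ is a viscosity solution of $\lambda(S[w_\infty])\in\p\Gamma_{\tau_\infty}$ in $\R^n$. By Theorem A, $w_\infty=0$.

For small fixed $\sigma>0$, maximize
\[
H=|\nabla w|^2-2\beta w_n+w^2+\sigma(x_n-|x|^2)\quad\text{on }\{|x|\le\sigma^{-1/2}\}.
\]
We have $H(x_*)\ge1-C\sigma-o(1)$. Also $H\le\sigma^{1/2}+o(1)$ on $|x|=\sigma^{-1/2}$, and $H_n=\sigma+o(1)>0$ on $x_n=0$. So the maximum is interior, and $|\nabla w|^2\ge\frac12$ there. Differentiating the equation once, we find that $\cL H\le0$ implies
\[
F^{ij}w_{ik}w_{jk}+F^{ij}w_iw_j\le C\sigma^{1/2}\cT .
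\]
Then $0\le\psi=F^{ij}S_{ij}\le(C\sigma^{1/4}-\frac14+o(1))\cT$, which is false for small $\sigma$.
\end{proof}

Case (b) of Proposition \ref{C2} is due to Chen and Wei \cite{CW}, and global estimates related to (c) are in \cite{JT}. We give one proof for all cases. Its first step follows \cite{LTU}.

\begin{proof}[Proof of Proposition \ref{C2}]
Let $m(s)=1+\sup_{B_s^+}|\nabla^2w|$, and let $1\le s<s+3t\le2$. The function $G=w_n-\beta(x',w)$ vanishes on $\p'B_3^+$.

\textbf{Step 1:} $m(s)\le C\big(t^{-2}+\sup_{\p'B^+_{s+t}}w_{nn}^+\big)$.

Differentiating $G=0$ tangentially gives $\nabla^2w(e,\nabla x_n)=X(e)$ on the boundary, for tangential $e$. Here $X=X(x,w,\nabla w)$ is a tangential one-form, affine in $\nabla w$. Let $\Theta$ be the largest eigenvalue of
\[
V=\nabla^2w-X\otimes dx_n-dx_n\otimes X+|\nabla w|^2g .
\]
Since $\tr S>0$, we have $|\nabla^2w|\le C(1+\Theta^+)$. Maximize $\zeta^2e^{Kx_n}\Theta$, where $\zeta$ is a radial cutoff between $B_s^+$ and $B_{s+t}^+$. We may assume $\Theta$ is large at the maximum. Let $\xi$ be a corresponding unit eigenvector, extended by radial parallel transport.

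Suppose the maximum is on the boundary. There $V$ has no mixed components, so $\xi$ can be taken normal or tangential. If it is normal, we are done. If it is tangential, differentiating $G=0$ twice gives $\p_nV(\xi,\xi)\ge-C\Theta$. This is impossible once $K>C$.

Suppose the maximum is interior. Differentiating the equation and using concavity gives
\[
\cL(w_{\xi\xi})\ge|\nabla^2w(\xi,\cdot)|^2\cT-2F^{ij}w_{i\xi}w_{j\xi}-C\Theta\cT,\qquad\cL|\nabla w|^2\ge2F^{ij}w_{ik}w_{jk}-C\cT .
\]
The terms containing $X$ contribute $O(\Theta\cT)$. Hence $\cL(V(\xi,\xi))\ge\frac12\Theta^2\cT$, and the maximum principle gives $\zeta^2\Theta\le Ct^{-2}$. This also proves the interior statement.

\textbf{Step 2:} On $\p'B^+_{s+t}$ we have $w_{nn}\le C(t^{-4}+\sqrt m+\eta m)$, where $m=m(s+3t)$ and we set $\eta=0$ in cases (a) and (b).

Fix $x_0\in\p'B^+_{s+t}$ and let $C_0=1+\sup|G|$. Put
\[
\chi=C_0t^{-4}|x'-x_0'|^4,\qquad\varphi(x_n)=K^{-1}\log(1+Ke^{KC_0}p_0x_n),
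\]
where $p_0=C_1(t^{-4}+\sqrt m+\eta m)$. The constants $K\ge2$ and $C_1$ will be large. On the cylinder $\{|x'-x_0'|\le t,\ \varphi\le C_0\}$ we have $p:=\varphi'\ge p_0$, $\varphi''=-Kp^2$ and $\varphi\ge px_n$. It suffices to show $G\le\varphi+\chi$ there. This holds on the boundary of the cylinder, so suppose that $G-\varphi-\chi$ has a positive interior maximum.

At that point $S_{nn}=p+O(1)$. Greek indices denote tangential directions, and we extend $L^\flat$ by parallel transport along the normals. Then
\begin{gather*}
\cL G\ge-2|\la FS,\nabla^2x_n\ra|-C\cT,\qquad\cL\chi\le Ct^{-2}\sqrt\chi\,\cT,\\
-\cL x_n\ge F^{\alpha\beta}L^\flat_{\alpha\beta}+(G-Cx_n)\cT-CF^{nn}-C\textstyle\sum_\alpha|F^{n\alpha}| .
\end{gather*}
Since $G>px_n+\chi$ and $p\ge C_1t^{-4}$, we have $p(G-Cx_n)-Ct^{-2}\sqrt\chi\ge-C$. Therefore
\begin{equation}\label{bar}
0\ge pF^{\alpha\beta}L^\flat_{\alpha\beta}+(K-1)p^2F^{nn}-Cp\textstyle\sum_\alpha|F^{n\alpha}|-2|\la FS,\nabla^2x_n\ra|-C\cT .
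\end{equation}

In case (a), $F^{nn}\ge\theta\cT$. The right side of \eqref{bar} is at least $(\theta p^2-Cp-Cm)\cT>0$.

In case (c), use $|F^{n\alpha}|^2\le F^{nn}\cT$. The right side is at least $(p/(2\Lambda)-C\eta m-C)\cT>0$.

In case (b), \eqref{bar} is homogeneous in $F^{ij}$, so we may take $F^{ij}=\sigma_1g^{ij}-S^{ij}$. Let $B=(S_{\alpha\beta})$ and $b=(S_{n\alpha})$, so that $F^{nn}=\tr B>0$. If $\tr B\ge S_{nn}$, then $F^{nn}\ge\cT/(2n-2)$ and we argue as in (a). Otherwise $|S|\le\sigma_1\le3p$. The identity
\[
\sigma_2=S_{nn}\tr B+\tfrac12\big((\tr B)^2-|B|^2\big)-|b|^2
\]
then gives $pF^{nn}\ge(1+|B|^2+|b|^2)/C$. Since $\tr L^\flat\ge0$, we have $F^{\alpha\beta}L^\flat_{\alpha\beta}\ge-C|B|$. Also $|\la FS,\nabla^2x_n\ra|\le Cp(|B|+|b|)$. So the right side of \eqref{bar} is at least
\[
p\big[(K-1)(1+|B|^2+|b|^2)/C-C(1+|B|+|b|)\big],
\]
which is positive for large $K$. Each case is contradictory, and Step 2 follows.

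For small $\eta$ the two steps give $m(s)\le\frac12m(s+3t)+Ct^{-4}$. The standard iteration lemma yields $m(1)\le C$.
\end{proof}

\section{Proof of Proposition \ref{C0}}\label{S4}

Suppose that $\min\phi_i\to0$ along a sequence of solutions. We pass to subsequences freely and usually omit $i$. The symbol $o(1)$ refers to $i\to\infty$.

\subsection{The bubble and a comparison metric}
By Proposition \ref{C1}, $|\nabla\log\phi|\le C/\min\phi$. Dilate by the factor $1/\min\phi$ about a minimum point. Proposition \ref{C2} applies on compact sets; in case (c) this is because the dilated second fundamental form tends to zero. So the dilated solutions converge smoothly to one of the functions in Theorem A. There are two cases.

\emph{Boundary case:} the limit is defined on a half space. Its boundary values have a nondegenerate minimum. Let $p\in\p M$ be the corresponding critical point of $\phi|_{\p M}$. Put $\bar c=c$ and $\ell=\ell_0$, a small fixed constant.

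\emph{Interior case:} the limit is defined on $\R^n$. Let $p$ be the minimum point. Put $\bar c=0$ and $\ell=\min\{\ell_0,\frac12\mathrm{dist}(p,\p M)\}$.

Choose $\Xi>0$, with $\log\Xi$ bounded in every $C^k(M,g)$, such that $g_i=\ell^{-2}\Xi^2g$ has $A(p)=0$ and vanishing symmetrization of $\nabla A(p)$. We also require $\Xi(p)=1$. In the interior case we require $\nabla\Xi(p)=0$. In the boundary case we require that the tangential gradient of $\Xi$ vanish at $p$ and that $h_{g_i}(p)=0$. These conditions only prescribe the $3$-jet of $\Xi$ at $p$. From now on we write $\tilde g=\phi^{-2}g_i$. The right side of the equation becomes $1+\kappa'\Xi^{-2}\phi^2$, where $\kappa'=\kappa\ell^2$.

Let $x$ be Fermi coordinates (boundary case) or normal coordinates (interior case) for $g_i$ at $p$. Put $r=|x|$ and $\Omega_s=\{r\le s\}$ for $s\le1$. Let
\[
U_\ep=\frac{\ep^2+|x+\bar c\ep e_n|^2}{2\ep},\qquad U=U_1,
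\]
and define $\ep$ by $\phi(0)=U_\ep(0)$. Then $\ep\to0$, and $\phi(\ep x)/\ep\to U$ smoothly on compact sets.

The metric $g_0=U_\ep^{-2}|dx|^2$ is that of a cap $\Sigma$ of the unit sphere with mean curvature $c$, with the point $x=\infty$ removed. In the interior case $\Sigma$ is the whole sphere, and boundary terms on $\Sigma$ are to be omitted. The function $\rho=\ep/(\ep+r)$ is comparable to the distance from $\infty$. The kernel $\mathcal N$ of $\Delta_0+n$ with the boundary condition $\zeta_n+c\zeta=0$ is spanned by
\[
Z=\frac{x\cdot\nabla U_\ep}{U_\ep}-1=\frac{r^2-(1+\bar c^2)\ep^2}{2\ep U_\ep}
\]
and the functions $x_\alpha/U_\ep$, with $\alpha<n$ in the boundary case and $\alpha\le n$ in the interior case. This is well known \cite{HL}, and follows by separation of variables as in Lemma \ref{pos}. Note that $\nabla^2Z=-Zg_0$ and $Z(\infty)=1$.

For the metric $g_i$, set
\[
a_1=|L(p)|,\qquad a_2=|W(p)|+|\nabla L(p)|,\qquad a_3=|\nabla W(p)|+|\nabla^2L(p)|,
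\]
omitting $L$ in the interior case. If $n\le8$, let $d=\lfloor\frac{n-2}2\rfloor$ and
\[
\omega=\sum_{j=1}^da_j(\ep+r)^j+(\ep+r)^{d+1}.
\]
If $n\ge9$, let $\omega=a_1(\ep+r)$ in the boundary case and $\omega=a_2(\ep+r)^2$ in the interior case. By \eqref{dim}, $a_1$ is then comparable to $1$, or $a_2$ to $\ell^2$, respectively.

For $n\ge4$ the normalization gives $|\nabla A(p)|\le C|\nabla W(p)|$. So the Taylor coefficients of $g_i$ of order $1\le j\le d$ are $O(a_1+\dots+a_j)$ when $n\le8$. In all cases,
\[
\textstyle\sum_{l\le4}(\ep+r)^l|\p^l(g_i-|dx|^2)|\le C\omega .
\]
Finally put
\[
t=\begin{cases}a_1\ep&\text{in the boundary case with }n\ge7,\\a_2\ep^2&\text{in the interior case with }n\ge9,\\0&\text{otherwise.}\end{cases}
\]

Since $R_g>0$ and $h_g>0$, the conformal Laplacian of $g_i$ has a positive Green's function $G_i\sim r^{2-n}$ with pole $p$, such that $G_i^{4/(n-2)}g_i$ has minimal boundary. By conformal covariance, $G_i\le C\,\mathrm{dist}_{g_i}(\cdot,p)^{2-n}$. Away from the pole, $(g_i,G_i)$ converges locally smoothly to a limit $(g_\infty,G_\infty)$. If $\ell\not\to0$, then $g_\infty$ is a conformal metric on $M$ and $G_\infty$ is its Green's function. If $\ell\to0$, the limit is a Euclidean half space with the pole at distance $2$ from the boundary, and reflection gives
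\begin{equation}\label{refl}
G_\infty=r^{2-n}+4^{2-n}+O(r).
\end{equation}
Let $\gamma=G_\infty^{4/(n-2)}g_\infty$. For small $\delta>0$, define in the coordinates $y=x/r^2$
\[
\fm(\delta)=\frac{2^{n-3}}{n-1}\int_{|y|=1/(2\delta)}(\p_j\gamma_{ij}-\p_i\gamma_{jj})\frac{y_i}{|y|},
\]
and put
\begin{gather*}
\mu(\delta)=\sup_{\delta\le r\le2\delta}\sum_{l\le2}\delta^l\big(|\p^l(r^{n-2}G_\infty-1)|+|\p^l(g_\infty-|dx|^2)|\big),\\
q(\delta)=\delta+\mu(\delta)^2\delta^{2-n}.
\end{gather*}
Then $\mu(\delta)\to0$ as $\delta\to0$. We fix $\delta$ small before letting $i\to\infty$. The positive constants $C$ and $c_0$ are independent of $i$ and $\delta$, while $C_\delta$ may depend on $\delta$.

Let $\chi=\chi(r/\delta)$ be a cutoff equal to $1$ on $\Omega_\delta$ and to $0$ outside $\Omega:=\Omega_{2\delta}$. Define on $M$
\[
\Phi=\chi U_\ep+(1-\chi)\frac{G_i^{-2/(n-2)}}{2\ep},\qquad\hat g=\Phi^{-2}g_i .
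\]
Outside $\Omega$ we have $\hat J=0$ and $\hat h=0$, and the boundary has area at most $C_\delta\ep^{n-1}$. On $\Omega\setminus\Omega_\delta$, redefine $\omega$ to be a constant $\mu(\delta)+o(1)$, with $\omega\ge\rho$, chosen so that $k=\hat g-g_0$ satisfies
\begin{equation}\label{k}
|k|+\rho|\nabla k|+\rho^2|\nabla^2k|\le C\omega\quad\text{on }\Omega
\end{equation}
with respect to $g_0$. Thus $|\hat J-\frac n2|\le C\omega\rho^{-2}$ and $|\hat h-c|\le C\omega\rho^{-1}$. Also $\bar\omega:=\sup_\Omega\omega\le C\delta+\mu(\delta)+o(1)$.

Below, $\oint$ denotes integration over the part of the boundary of the manifold lying in the indicated region. Integrals are taken with respect to $\hat g$ unless otherwise stated. Put
\[
Q_R=\ep^{n-2}\int_{R\ep}^{2\delta}\omega^2(\ep+r)^{1-n}\,dr,\qquad Q=Q_0 .
\]
The integrals $\int\omega^2\rho^{-2}$ and $\oint\omega^2\rho^{-1}$ over $\Omega\setminus\Omega_{R\ep}$ are at most $CQ_R$, and $\omega(0)^2\le CQ$.

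\subsection{An integral identity}
Write $\tilde g=z^{-2}\hat g$ and $z=1+u$. Then $u\to0$ smoothly on each $\Omega_{R\ep}$; norms on these sets are taken in the coordinates $x/\ep$. At the origin $u$ vanishes, and so does its gradient (its tangential gradient in the boundary case). Let
\begin{gather*}
D=J_{\tilde g}-\tfrac n2f_\tau(\lambda(A_{\tilde g}))\ge0,\\
E=\frac{\frac n2(|\nabla u|^2+u^2)+D}z,\qquad K=\tfrac n2\kappa'\Xi^{-2}\Phi^2z,\qquad E'=\frac{\frac n2|\nabla u|^2+J_{\tilde g}}z .
\end{gather*}
By \eqref{conf},
\begin{equation}\label{eq}
\begin{aligned}
&\hat\Delta u+nu+(\hat J-\tfrac n2)z=E+K,&&u_n+cu+(\hat h-c)z=0&&\text{in }\Omega,\\
&\hat\Delta u=E',&&u_n=c&&\text{outside }\Omega .
\end{aligned}
\end{equation}
The size of the solution's deviation from the bubble is measured by
\[
\cE=\int_\Omega E,\qquad X=\cE+\int_\Omega K+\int_{M\setminus\Omega}E'.
\]

The function $\upsilon=\sqrt z-1$ satisfies $|\nabla\upsilon|^2+\upsilon^2\le E$ and $|u|\le2|\upsilon|+\upsilon^2$. Hardy's inequality along rays, which needs no condition at $r=2\delta$, and the trace inequality on dyadic annuli give
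\begin{equation}\label{hardy}
\int_\Omega\upsilon^2\rho^{-2}+\oint_\Omega\upsilon^2\rho^{-1}\le C\cE .
\end{equation}

Let $\zeta\in C^2(\Sigma)$ satisfy $\zeta_n+c\zeta=0$. Transplant it to $M$ by $\hat\zeta=\chi\zeta+(1-\chi)\zeta(\infty)$. Multiplying \eqref{eq} by $\hat\zeta$ and integrating by parts over $M$, we obtain
\begin{equation}\label{id}
\int_\Omega\hat\zeta(E+K)+\zeta(\infty)\int_{M\setminus\Omega}E'=\int_{\Omega_\delta}u(\Delta_0+n)\zeta+I(\zeta)+\mathcal R(\zeta),
\end{equation}
where
\begin{align*}
I(\zeta)&=\int_\Omega\hat\zeta(\hat J-\tfrac n2)+\oint_\Omega\hat\zeta(\hat h-c),\\
\mathcal R(\zeta)&=\int_\Omega u\big[(\hat\Delta+n)\hat\zeta-1_{\Omega_\delta}(\Delta_0+n)\zeta+\hat\zeta(\hat J-\tfrac n2)\big]\\
&\quad+\oint_\Omega u\big[\hat\zeta_n+c\hat\zeta+\hat\zeta(\hat h-c)\big]-c\,\zeta(\infty)\,\mathrm{Area}(\p M\setminus\Omega).
\end{align*}
For $\|\zeta\|_{C^2}\le C$, the two brackets are $O(\omega\rho^{-2})$ and $O(\omega\rho^{-1})$. By \eqref{hardy} and the Cauchy--Schwarz inequality,
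\begin{equation}\label{err}
|I(\zeta)|\le C\sqrt Q,\qquad|\mathcal R(\zeta)|\le C\big(\sqrt{Q\cE}+\bar\omega\cE\big)+o(\ep^{n-2}).
\end{equation}

For $\zeta=Z$, the part of $I$ linear in $k$ is a flux. Let $\dot J,\dot h$ be the linearizations at $g_0$, and set
\[
\mathcal U=Z(\dv k-d\tr k)-k(\nabla Z,\cdot)+(\tr k)\,dZ .
\]
The variation formula for scalar curvature and $\nabla^2Z=-Zg_0$ give $\dv\mathcal U=2(n-1)Z\dot J(k)$. On $\p\Sigma$ the tensor $k$ has no mixed components, so
\[
2(n-1)\dot h(k)=(d\tr k-\dv k)(\nu)-c\tr_{\p\Sigma}k .
\]
As $\p_\nu Z=cZ$, this gives $\mathcal U(\nu)=-2(n-1)Z\dot h(k)$. Near $r=2\delta$ we have $(2\ep)^{-2}g_0\to|dy|^2$, $(2\ep)^{-2}\hat g\to\gamma$ and $Z\to1$. The outer normal of $\Omega$ there points towards decreasing $|y|$. Hence, in the measures of $g_0$,
\begin{equation}\label{flux}
\int_\Omega Z\dot J(k)+\oint_\Omega Z\dot h(k)=-\ep^{n-2}(\fm(\delta)+o(1)).
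\end{equation}
By \eqref{k}, $I(Z)$ differs from this quantity by $O(Q)$.

\begin{lemma}\label{core}
For each fixed $R$ and $0<\alpha<1$,
\begin{equation}\label{c2a}
\|u\|_{C^{2,\alpha}(\Omega_{R\ep})}\le C_R(X+\sqrt Q)+o(\ep^{n-2}).
\end{equation}
Moreover, for $\delta$ small,
\begin{equation}\label{star}
c_0X+\ep^{n-2}\fm(\delta)\le CQ+o(\ep^{n-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega'=\Omega_{2R\ep}$, and let $P$ be the orthogonal projection of $L^2(\Omega',g_0)$ onto $\mathcal N$. Put $\sigma=\operatorname{sgn}(u-Pu)$. The function $1_{\Omega'}(\sigma-P\sigma)$ is bounded and orthogonal to $\mathcal N$. So it equals $(\Delta_0+n)\zeta$ for some $\zeta$ satisfying the boundary condition. This $\zeta$ is bounded in $W^{2,2n}(\Sigma)$, and in $C^2$ outside $\Omega_{3R\ep}$. It may be used in \eqref{id}: on $\Omega_{3R\ep}$ we have $|u|\le1$, so this set contributes at most $C_R\omega(0)$ to $\mathcal R$. Thus \eqref{id} and \eqref{err} give
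\[
\|u-Pu\|_{L^1(\Omega')}\le C_R(X+\sqrt Q)+o(\ep^{n-2}).
\]
On $\Omega'$, subtract $f_\tau(\lambda(A_{\hat g}))$ from both sides of the fully nonlinear equation. This gives a linear problem for $u$. Its coefficients converge smoothly to those of $\frac2n(\Delta_0+n)$ and $\p_n+c$. Its data are $O(\omega(0)+\kappa'\ep^2)$ in $C^1\times C^2$, and $\kappa'\ep^2\le C\int_\Omega K$. By Schauder estimates,
\[
\|u-Pu\|_{C^{2,\alpha}(\Omega_{R\ep})}\le C_R(X+\sqrt Q)+o(\ep^{n-2})+o(1)\|Pu\|.
\]
The normalization of $u$ at the origin gives $\|Pu\|\le C_R\|u-Pu\|_{C^1(\Omega_{R\ep})}$. This proves \eqref{c2a}.

For $\ep=1$ we have $ZU^{2-n}=\frac1{2-n}x\cdot\nabla U^{2-n}-U^{2-n}$. So $\int ZU^{2-n}dx=\frac2{n-2}\int U^{2-n}dx>0$ if $n\ge5$, and the integral diverges to $+\infty$ if $n\le4$. Fix $R_1$ such that $Z\ge\frac12$ for $r\ge R_1\ep$ and $\int_{r\le R_1}ZU^{2-n}dx>0$ for $\ep=1$. Since $z\to1$ on $\Omega_{R_1\ep}$, we get
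\begin{equation}\label{Ksign}
\int_\Omega\hat ZK\ge c_0\int_\Omega K .
\end{equation}
Let $b=\|u\|_{C^2(\Omega_{R_1\ep})}$. On $\Omega_{R_1\ep}$, smoothness of $f$ gives $D\le C|\mathring A_{\tilde g}|^2$, so $E\le C(b^2+Q)$. Since $b\to0$, \eqref{c2a} gives $b^2\le o(X)+CQ+o(\ep^{n-2})$. Now take $\zeta=Z$ in \eqref{id} and use \eqref{err}, \eqref{flux} and \eqref{Ksign}. For $\delta$ small the term $\bar\omega\cE$ is absorbed, and \eqref{star} follows.
\end{proof}

\subsection{The defect on the neck}
\begin{lemma}\label{neck}
If $n\le8$ and $1\le j\le d$, then $a_j^2\ep^{2j}=o(X+\ep^{n-2})$, except possibly when $j=1$ and $n\ge7$. In all dimensions, for $R\ge0$,
\begin{equation}\label{QR}
Q_R\le C(1+R)^{-1}t^2+o(X)+(Cq(\delta)+o(1))\ep^{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
The region $r\ge\delta$ and the term $(\ep+r)^{d+1}$ contribute only to the last term of \eqref{QR}. A term $a_j(\ep+r)^j$ contributes $O((1+R)^{-1}a_j^2\ep^{2j})$ if $2j<n-2$, and $O(a_j^2\ep^{2j}|\log\ep|)$ if $2j=n-2$. This settles $n=3$ and $n\ge9$.

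Let $4\le n\le8$. By \eqref{star}, $X\le C_\delta\ep^2|\log\ep|$. Take a dyadic number $R\in[\ep^{-1/20},\ep^{-1/10}]$, so that $R^nX\to0$. Put $s=R\ep$ and $\xi=x/s$, and let $\mathcal A=\Omega_{2s}\setminus\Omega_s$. On $\mathcal A$ use the coordinates $\xi$, the metric $\bar g=s^{-2}g_i$ and the function $\varphi=2\ep s^{-2}\phi$.

By \eqref{hardy}, $\upsilon\to0$ in $H^1(\mathcal A,d\xi)$. Hence $\varphi\to|\xi|^2$ in $W^{1,1}(\mathcal A)$, and also in $L^1$ of the boundary. Let $T$ be the trace-free part of $\nabla^2\varphi+\varphi A_{\bar g}$. By \eqref{conf}, $|\mathring A_{\tilde g}|_{\tilde g}$ is comparable to $R^2z|T|$. Since $1/z\le C(1+u^2/z)$, we have $\int_{\mathcal A}J_{\tilde g}z^{-1}d\xi\le C(1+R^nX)\le C$. So \eqref{defect} and the Cauchy--Schwarz inequality give
\begin{equation}\label{TE}
\|T\|^2_{L^1(\mathcal A,d\xi)}\le CR^{-4}\int_{\mathcal A}\frac Dz\,d\xi\le CR^{n-4}\int_{\mathcal A}E .
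\end{equation}
We claim that
\begin{equation}\label{claim}
b:=\sum_{j=1}^da_js^j\le C\big(\|T\|_{L^1}+s^{d+1}\big).
\end{equation}
It suffices to prove $b=O(\epsilon)$, where $\epsilon=\|T\|_{L^1}+s^{d+1}+o(1)b$. Tensors in Steps 1 and 2 refer to $\bar g$.

\textbf{Step 1:} The Weyl tensor. Let $B^{ijk}$ be trace-free and skew in $j,k$. The conformal transformation law of the Cotton tensor reads, up to a sign depending on conventions,
\[
2(n-3)B^{ijk}\nabla_kT_{ij}=B^{ijk}\big(\varphi\nabla^lW_{lijk}-(n-3)\varphi^lW_{lijk}\big).
\]
Let $W_*$ be the Taylor polynomial of $W$ at $0$ of degree $d-2$, with $W_*=0$ if $d=1$. Put
\[
\mathcal P_{ijk}=|\xi|^2\p^lW_{*lijk}-2(n-3)\xi^lW_{*lijk}.
\]
If $\mathcal P\neq0$, take for $B$ the trace-free part of $\mathcal P/\|\mathcal P\|$, multiplied by a fixed cutoff supported in the interior of $\mathcal A$. Integrating by parts gives $\|\mathcal P\|=O(\epsilon)$.

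The linear map $W_*\mapsto\mathcal P$ is injective. This is clear on the constant part of $W_*$. A linear part occurs only for $n=8$. If its image vanishes, taking the Laplacian gives $(2n-4(n-3))\dv W_*=0$, so $\dv W_*=0$. Then $\p_mW_{*lijk}$ is skew in $m,l$, hence totally skew in $m,l,i$. It therefore vanishes by the second Bianchi identity. Thus $W_*=O(\epsilon)$. By the normalization of $g_i$, the full curvature tensor of $\bar g$ is $O(\epsilon)$ on $|\xi|\le2$. In the interior case this proves \eqref{claim}.

\textbf{Step 2:} The second fundamental form. By Step 1 and the Codazzi equation, the Taylor polynomial of $L$ of degree $d-1$ has curl $O(\epsilon)$. Hence $L=\p^2P+O(\epsilon)$ in $C^1$, where $P=P_2+\dots+P_{d+1}$ is a sum of homogeneous polynomials in $\xi'$. Since $h(p)=0$, we may take $\Delta P_2=0$. It remains to show $\|P\|=O(\epsilon)$.

Let $Y$ be a vector field on $\R^{n-1}$ supported in $1<|\xi'|<2$. Take $\eta(\xi_n)$ with small support, $\eta(0)=0$ and $\eta'(0)=1$. The field $V=(\det\bar g)^{-1/2}(\eta'Y,-\eta\dv Y)$ is divergence free and tangent to the boundary. Integrating $\dv\nabla^2\varphi=d\Delta\varphi+Ric(\nabla\varphi,\cdot)$ against $V$ gives
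\[
\oint\nabla^2\varphi(\nu,V)=\int\la\nabla^2\varphi,\nabla V\ra+\int Ric(\nabla\varphi,V)=O(\epsilon)\|Y\|_{C^2},
\]
because only the trace-free part of $\nabla^2\varphi$ enters. On the boundary $\varphi_n+h\varphi$ is constant, so $-\nabla^2\varphi(\nu,V)=L(\nabla\varphi,V)-V(h\varphi)$. Integrate by parts along the boundary, replace $\varphi$ by $|\xi'|^2$, and integrate back. We obtain
\[
\int Y\cdot\nabla(\mathcal JP)\,d\xi'=O(\epsilon)\|Y\|_{C^2},\qquad\mathcal JP=2(\xi'\cdot\nabla P-P)-\frac{|\xi'|^2\Delta P}{n-1}.
\]
On $|\xi'|^{2l}$ times harmonic polynomials of degree $m-2l$, the operator $\mathcal J$ is multiplication by
\[
2(m-1)-\frac{2l(2m-2l+n-3)}{n-1}.
\]
This is positive for $l=0$. For $(m,l)=(3,1),(4,1),(4,2)$ it equals $\frac{2(n-3)}{n-1}$, $\frac{4(n-3)}{n-1}$, $\frac{2(n-5)}{n-1}$, and $m=4$ occurs only for $n=8$. So $\mathcal J$ is injective on the polynomials in question. Taking $Y$ to be a fixed cutoff times $\nabla(\mathcal JP)/\|P\|$ gives $\|P\|=O(\epsilon)$. This proves \eqref{claim}.

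\textbf{Step 3:} Sum \eqref{TE} and \eqref{claim} over the dyadic $R$. The terms $R^{4-n}s^{2d+2}$ add up to $o(\ep^{n-2})$, so
\[
\sum_{j=1}^da_j^2\ep^{2j}\sum_RR^{2j+4-n}\le CX+o(\ep^{n-2}).
\]
The inner sum tends to infinity whenever $2j+4\ge n$, that is, unless $j=1$ and $n\ge7$. When $2j=n-2$ it is at least $\ep^{-1/10}$, which dominates $|\log\ep|$. Both assertions follow.
\end{proof}

\subsection{The remaining quadratic term}
In this subsection $\ep=1$ and all integrals refer to $g_0$. In the boundary case with $n\ge7$, let $j=1$ and $H=-2x_nL_{\alpha\beta}dx^\alpha dx^\beta$, where $L\neq0$ is constant and trace-free. In the interior case with $n\ge9$, let $j=2$ and $H=-\frac13W_{ikml}x^kx^ldx^idx^m$, where $W\ne0$ is an algebraic Weyl tensor. Put $k_1=U^{-2}H$.

\begin{lemma}\label{pos}
Let $u_1\in H^1(\Sigma)$ be smooth away from $\infty$ and normalized at the origin like $u$. Suppose that the metrics $g_s=(1+su_1)^{-2}(g_0+sk_1)$ satisfy, as $s\to0$,
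\[
J=\tfrac n2+s^2J_2+O(s^3),\qquad h=c+s^2h_2+O(s^3),\qquad\mathring A=sT+O(s^2).
\]
Then $|\nabla^mu_1|\le C_m\rho^{-1-m}$, and
\[
\Pi:=-\int_\Sigma ZJ_2-\oint_\Sigma Zh_2>0,\qquad\int_\Sigma Z|T|^2>0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} The linearized solution. In the interior case, \eqref{conf} shows that $k_1$ changes $J$ only to second order and contributes $H/U$ to $T$. So $u_1\in\mathcal N$, whence $u_1=0$ and $T=H/U$.

In the boundary case let $P=\frac12L_{\alpha\beta}x_\alpha x_\beta$ and $V=(-x_nLx',P)$. Then $H=\cL_V|dx|^2$, where $\cL_V$ is the Lie derivative, and $V(U)=(c-x_n)P$. The first variation of $g_s$ is $\cL_Vg_0-2wg_0$, with $w=u_1-V(U)/U\in H^1(\Sigma)$. The condition on $h$ says that $\p_{x_n}(Uu_1)=0$ on the boundary. Therefore
\begin{equation}\label{w}
(\Delta_0+n)w=0,\qquad\p_\nu w-cw=-P,\qquad T=\nabla^2w+wg_0 .
\end{equation}
This holds weakly across $\infty$, since a point has zero capacity. As $P=O(\rho^{-2})$, Green's representation and scaling give the stated bounds. Since $n\ge7$, we have $P\in H^{1/2}(\p\Sigma)$ and so $w\in H^2(\Sigma)$.

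\textbf{Step 2:} A formula for $\Pi$. The field $Y=x\cdot\p_x$ is tangent to the boundary. For any metric $g$, the Bianchi and Codazzi identities give
\[
\frac{n-1}n\int Y(J)+\oint Y(h)=-\frac12\int\la\mathring A,\cL_Yg\ra-\frac1{2(n-2)}\oint\la\mathring L,\cL_Yg\ra,
\]
on $\{r\le R\}$, up to terms on $\{r=R\}$. Apply this to $g_s$ and take the coefficient of $s^2$. The terms on $\{r=R\}$ are $O(R^{2j+2-n})$ and disappear as $R\to\infty$.

For $g_0$, the divergence of $Y$ is $-nZ$ in $\Sigma$ and $-(n-1)Z$ on $\p\Sigma$. So the left side gives $-(n-1)\Pi$. The trace-free part of $\cL_Yg_s$ is $sjk_1+O(s^2)$, and $k_1=0$ on the boundary. Hence
\[
\Pi=\frac j{2(n-1)}\int\la T,k_1\ra .
\]
In the interior case $\la T,k_1\ra=U|H|^2$, with the Euclidean norm of $H$, so $\Pi>0$. Substituting $r\mapsto1/r$ on $r<1$ shows that $\int Z|T|^2$ is a positive multiple of
\[
\int_1^\infty(r^2-1)(1+r^2)^{1-n}(r^{n+3}-r^{n-9})\,dr>0 .
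\]

\textbf{Step 3:} Separation of variables in the boundary case. Let $\theta\in[0,\theta_0]$ be the distance from the center of $\Sigma$, so that $c=\cot\theta_0$. Let $Y_l$ be a spherical harmonic of degree $l\ge2$ on $S^{n-1}$. Let $w_l=R_l(\theta)Y_l$ be the regular solution of $(\Delta_0+n)w_l=0$, and set $T_l=\nabla^2w_l+w_lg_0$. This tensor is trace-free and divergence free. Put
\[
\Lambda_l=(l-1)(l+n-1),\qquad\alpha_l=\sin\theta\,\frac{R_l'}{R_l}-\cos\theta,\qquad\Theta_l=\Lambda_l-n\alpha_l\cos\theta-\alpha_l^2 .
\]
The equation for $R_l$ gives
\[
\sin\theta\,\alpha_l'=\Theta_l,\qquad\sin\theta\,\Theta_l'=n\alpha_l\sin^2\theta-(n\cos\theta+2\alpha_l)\Theta_l,
\]
with $\alpha_l(0)=l-1$ and $\Theta_l(0)=0$. Thus $\Theta_l$ is positive as long as $\alpha_l$ is, and $\alpha_l$ increases as long as $\Theta_l$ is positive. So both are positive on $(0,\pi)$. Considering the two signs of $\cos\theta$ separately, we find
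\[
\beta_l:=\Lambda_l-(n-1)\alpha_l\cos\theta>0 .
\]
Normalize $R_l(\theta_0)=1$, and evaluate $\alpha_l,\beta_l$ at $\theta_0$. On $\p\Sigma$,
\[
\p_\nu w_l-cw_l=\frac{\alpha_lY_l}{\sin\theta_0},\qquad T_l(\nu,\nu)=\frac{\beta_lY_l}{\sin^2\theta_0},
\]
and the tangential part of $T_l(\nu,\cdot)$ is $d(\p_\nu w_l-cw_l)$. Since $k_1-\cL_Vg_0$ is a multiple of $g_0$, and $V=-(P/U)\nu$ on $\p\Sigma$, integration by parts gives
\begin{equation}\label{p1}
\int\la T_l,k_1\ra=-\frac{2\beta_l}{\sin^2\theta_0}\oint\frac PU\,Y_l .
\end{equation}
Integrating by parts twice, and using $\nabla^2Z=-Zg_0$, also gives
\begin{equation}\label{p2}
\int Z\la T_l,T_m\ra=\oint T_l(\nu,Z\nabla w_m-w_m\nabla Z)=\frac{\beta_l\alpha_m+\alpha_l\Lambda_m}{\sin^3\theta_0}\oint ZY_lY_m .
\end{equation}

Identify $\p\Sigma$ with the unit sphere by $x'=\sqrt{1+c^2}\,\xi'/(1-\xi_n)$. Then
\[
Z=\xi_n,\qquad P(x')=(1+c^2)\frac{P(\xi')}{(1-\xi_n)^2},\qquad\frac{P(x')}U=\frac{P(\xi')}{1-\xi_n}.
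\]
Take $Y_l=P(\xi')\,C_{l-2}^{((n+2)/2)}(\xi_n)$, with Gegenbauer polynomials. All derivatives of $(1-\xi_n)^{-1}$ and $(1-\xi_n)^{-2}$ are positive. By Rodrigues' formula, both $P$ and $P/U$ therefore have positive coefficients in the $Y_l$. By the three-term recurrence, $\oint ZY_lY_m$ is positive if $|l-m|=1$ and zero otherwise.

By \eqref{w}, $T=-\sum_lp_lT_l$ in $L^2$, with every $p_l>0$. Now \eqref{p1} gives $\Pi>0$, and \eqref{p2} gives $\int Z|T|^2>0$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Proposition \ref{C0}]
\textbf{Step 1:} For every small $\delta$,
\begin{equation}\label{final}
c_0(X+t^2)+\ep^{n-2}\fm(\delta)\le(Cq(\delta)+o(1))\ep^{n-2}.
\end{equation}

By \eqref{star} and \eqref{QR},
\begin{equation}\label{pre}
c_0X+\ep^{n-2}\fm(\delta)\le Ct^2+(Cq(\delta)+o(1))\ep^{n-2}.
\end{equation}
This is enough if $t^2=o(\ep^{n-2})$. So assume $\ep^{n-2}\le Ct^2$. Then $X+Q\le C_\delta t^2$. If $n\le8$, Lemma \ref{neck} gives $a_j\ep^j=o(t)$ for $2\le j\le d$, and clearly $\ep^{d+1}=o(t)$.

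In the coordinates $x/\ep$, it follows in all dimensions that $k/t\to k_1$ locally smoothly, with $k_1$ as in Lemma \ref{pos}. By \eqref{c2a}, $u/t\to u_1$ in $C^2_{\rm loc}$. The limit lies in $H^1(\Sigma)$ because $\cE\le C_\delta t^2$. On compact sets $D$ and $K$ are $O(t^2)$, so $u_1$ satisfies the hypotheses of Lemma \ref{pos}. By the symmetry and concavity of $f$, we have $D/t^2\to b_0|T|^2$ locally uniformly, for a constant $b_0\ge0$.

Fix $R\ge R_1$ and take $\zeta=Z$ in \eqref{id}. By \eqref{Ksign}, the left side is at least $\int_{\Omega_{R\ep}}ZE$. On the right side, split off \eqref{flux} and estimate the region outside $\Omega_{R\ep}$ as in \eqref{err}. We obtain
\begin{equation}\label{split}
\int_{\Omega_{R\ep}}ZE-I_R+\ep^{n-2}\fm(\delta)\le C\big(Q_R+\sqrt{Q_R\cE}+\bar\omega\cE\big)+o(t^2).
\end{equation}
Here $I_R$ is
\[
\int_{\Omega_{R\ep}}\big[u(\hat\Delta+n)Z+Z(\hat J-\tfrac n2)z\big]+\oint_{\Omega_{R\ep}}Z(\hat h-c)z
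\]
with its part linear in $k$ removed. It is of second order in $(k,u)$. Hence
\[
t^{-2}\Big(\int_{\Omega_{R\ep}}ZE-I_R\Big)\longrightarrow b_0\int_{r\le R}Z|T|^2+\Pi_R,
\]
where $\Pi_R$ is a quadratic expression in $(k_1,u_1)$ alone.

To compute $\Pi_R$, take $\hat g=g_0+sk_1$ and $u=su_1$. Then the first line of \eqref{eq} holds with $K=0$, with $D$ replaced by $J_{g_s}-\frac n2$, and with $h_{g_s}-c$ on the right of the boundary condition. Multiply by $Z$, apply Green's formula on $\{r\le R\}$, and take the coefficient of $s^2$. This gives
\[
\Pi_R=-\int_{r\le R}ZJ_2-\oint_{r\le R}Zh_2+O(R^{2j+2-n}).
\]
So $\Pi_R\to\Pi$ as $R\to\infty$. By Lemma \ref{pos}, for large $R$ and $i$ the first two terms of \eqref{split} add up to at least $\frac12\Pi t^2$. Note that $u_1$ and $\Pi$ do not depend on $\delta$.

Add to \eqref{split} the inequality \eqref{pre} multiplied by a small constant $\eta$, chosen so that $C\eta\le\Pi/8$. Take $\delta$ small enough to absorb $C\bar\omega\cE$ into $\eta c_0X$. Absorb $C\sqrt{Q_R\cE}$ likewise, at the cost of $C_\eta Q_R$. Finally use \eqref{QR} with $R$ large. This proves \eqref{final}.

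\textbf{Step 2:} The contradiction.

For one fixed $\delta$, \eqref{final} gives $X+t^2\le C_\delta\ep^{n-2}$. For every small $\delta$ it gives
\begin{equation}\label{mass}
\fm(\delta)\le Cq(\delta).
\end{equation}

If $\ell\to0$, then by \eqref{refl} we have $q(\delta)\to0$, while $\fm(\delta)$ has a positive limit. This contradicts \eqref{mass}. So $\ell$ is bounded below. If $n\ge9$, then $t\ge c_0\ep^2$, which contradicts $t^2\le C_\delta\ep^{n-2}$. Hence $n\le8$.

By Lemma \ref{neck} and the bounds on $X$ and $t$, we have $a_j\to0$ for all $j\le d$. Therefore $g_\infty=|dx|^2+O(r^{d+1})$. Put $s=d+\frac34$, so that $\frac{n-2}2<s<n-2$. Green's representation and Schauder estimates give $r^{n-2}G_\infty=1+O(r^s)$, with derivatives. Thus $\mu(\delta)=O(\delta^s)$ and $q(\delta)\to0$.

The metric $\gamma$ on $M\setminus\{p_\infty\}$, where $p_\infty=\lim p$, now satisfies the hypotheses of Theorem B. By \eqref{mass} its mass is nonpositive. As $\p M\ne\emptyset$, it is the Euclidean half space. So $M$ is locally conformally flat with umbilic boundary, also at $p_\infty$ by continuity. By Liouville's theorem on conformal maps, the isometry extends to a conformal diffeomorphism from $M$ onto the hemisphere. This was excluded, and Proposition \ref{C0} is proved.
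\end{proof}

\end{document}
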